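# A short proof of the Hedenmalm–Montes-Rodríguez $H^\infty$ approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedenmalm and Montes-Rodríguez proved that the functions $e^{i\pi\alpha mz}$ and $e^{-i\pi\beta n/z}$, $m,n\ge0$, span a weak-star dense subspace of $H^\infty$ of the upper half-plane exactly when $\alpha\beta\le1$. We give a short, self-contained proof, including the critical case $\alpha\beta=1$. The approximants are Abel sums of repeated periodizations, and periodicity makes them uniformly bounded. In a separate section we give short proofs of the two decay theorems from which the result was originally deduced, and we remove the oddness assumption from the theorem on invariant distributions.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane and $H^\infty$ the space of bounded holomorphic functions on $\mathbb H$. Taking boundary values makes $H^\infty$ a weak-star closed subspace of $L^\infty(\mathbb R)$.

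**Theorem A** ([HM3, Theorem 1.3.1]). *Let $\alpha,\beta>0$. The functions*
$$e^{i\pi\alpha mz},\qquad e^{-i\pi\beta n/z},\qquad m,n=0,1,2,\dots,$$
*span a weak-star dense subspace of $H^\infty$ if and only if $\alpha\beta\le1$.*

### Previous work

Theorem A answers questions of Matheson and Stessin [MS]. Its two-sided analogue in $L^\infty(\mathbb R)$ was proved in [HM1], which also contains the easy argument for necessity. For $\alpha\beta>1$ the closed span has infinite codimension; see [CHM] and [HM3].

To our knowledge, the only existing proof of sufficiency is that of [HM3], which builds on [HM2]. It extends the transfer operator of the map $x\mapsto-\beta/x \bmod 2$ to a space of distributions that contains Hilbert transforms of $L^1$ functions, and proves that orbits decay there. The critical case uses infinite ergodic theory, a dynamical decomposition of the Hilbert kernel, inequalities for the Hurwitz zeta function, and the variation diminishing theorem for totally positive matrices.

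Later work treats related problems. Hyperbolic Fourier series [BHMRV, HM4] give expansions in these functions, but with convergence in distributions or locally uniformly. Radchenko and Ramos [RR] use the Poincaré–Wirtinger inequality for the two-sided problem, under additional hypotheses on the annihilating density.

### What is new

1. **Section 2 is a complete proof of Theorem A.** It treats all $\alpha\beta\le1$ together. It uses no Hilbert transform, distributions, ergodic theorem or total positivity, and no lemma from the papers above. Its only inputs are three textbook facts about $H^\infty$.

2. **Section 3 is not needed for Theorem A.** It reproves the two decay theorems of [HM3] at full strength, with one elementary lemma in place of Sections 12–13 of that paper. It also shows that the critical transfer operator has no nonzero invariant distribution in the space considered there. In [HM3] this is proved for odd distributions and expected in general.

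The transfer operator and its invariant density come from [HM1]. Our iteration is in the spirit of Schwarz's alternating method, and Abel summation is a familiar device from mean ergodic theory. The new step is the uniform bound in Proposition 3.

## 2. Proof of Theorem A

We use the following standard facts; see [G].

* **(F1)** The functions $e^{i\lambda z}$, $\lambda\ge0$, span a weak-star dense subspace of $H^\infty$. (An $L^1$ function that annihilates them lies in $H^1$.)
* **(F2)** Every $2$-periodic function in $H^\infty$ is a weak-star limit of polynomials in $e^{i\pi z}$. (Take Fejér means.)
* **(F3)** A bounded sequence in $H^\infty$ that tends to $0$ a.e. on an interval tends to $0$ weak-star. (Every cluster point vanishes on that interval, hence identically.)

Replacing $z$ by $z/\alpha$, we may assume $\alpha=1$.

Suppose first that $\beta>1$. The points $z_\pm=\pm1+i\sqrt{\beta-1}$ satisfy $z_+-z_-=2$ and $-\beta/z_\pm=z_\mp$. So each of the given functions takes the same value at $z_+$ and $z_-$. Point evaluations are weak-star continuous, so $1/(z+i)$ is not in the closed span.

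From now on $0<\beta\le1$. Put $I=(-1,1)$ and
$$\gamma_j(z)=\frac{\beta}{2j-z}\quad(j\in\mathbb Z),\qquad Sh=h\circ\gamma_0,\qquad Tf=\sum_{j\ne0}\gamma_j'\cdot(f\circ\gamma_j)\ \text{ on } I.$$
Thus $Sh(z)=h(-\beta/z)$. The operator $S$ is a weak-star continuous isometric involution of $H^\infty$, and it exchanges the two families in Theorem A.

The operator $T$ is positive and preserves parity. The intervals $\gamma_j(I)$, $j\neq0$, tile $(-\beta,\beta)$, so
$$\int_I Tf=\int_{-\beta}^{\beta}f. \tag{1}$$

### 2.1. Two lemmas

The first lemma is known in substance [HM2]. We prove it directly, by the usual energy argument for a Markov chain with an infinite invariant measure.

**Lemma 1.** *$T^n1\to0$ locally uniformly on $I$.*

*Proof.* By the binomial series,
$$Tx^m=\beta^{m+1}\sum_{j\ne0}(2j-x)^{-m-2}=\beta^{m+1}\sum_{k\ge0}a_{km}x^k,\qquad a_{km}=\binom{k+m+1}{k}\sum_{j\ne0}(2j)^{-k-m-2}. \tag{2}$$
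Here $a_{km}>0$ if $k+m$ is even, and $a_{km}=0$ otherwise. So $T^n1$ is an even power series whose coefficients are nonnegative and increase with $\beta$. We may therefore take $\beta=1$. Then $\kappa(x)=1/(1-x^2)$ satisfies
$$T\kappa(x)=\frac12\sum_{j\ne0}\Big(\frac1{2j-1-x}-\frac1{2j+1-x}\Big)=\kappa(x)\qquad(\beta=1). \tag{3}$$

In the rest of this proof, $k$ and $m$ are even. Comparing coefficients in (3), and applying (1) to $x^m$, we get
$$\sum_m a_{km}=1,\qquad \sum_k\frac{a_{km}}{k+1}=\frac1{m+1}.$$
Write $T^n1=\sum_k c_n(k)x^k$. Then $c_{n+1}(k)=\sum_m a_{km}c_n(m)$, so $0\le c_n(k)\le1$. Put $E_n=\sum_k c_n(k)^2/(k+1)$, so that $E_0=1$. The two identities above give
$$E_n=E_{n+1}+\sum_{k,m}\frac{a_{km}}{k+1}\big(c_n(m)-c_{n+1}(k)\big)^2 .$$
Hence $E_n$ decreases, and the terms with $k=0$ show that $c_n(m)-c_{n+1}(0)\to0$ for each $m$. Since $E_n\le1$, it follows that
$$\Big(\limsup_{n\to\infty} c_n(0)\Big)^2\sum_{m\le K}\frac1{m+1}\le1\qquad\text{for every }K.$$
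The series diverges, so $c_n(0)\to0$. Therefore $c_n(m)\to0$ for each $m$. As $0\le c_n(m)\le1$, the lemma follows. ∎

Let $X$ be the space of bounded holomorphic functions on $\mathbb H\cup\{|z|<\beta\}$ that vanish at $0$. For $h\in X$ put
$$Lh(z)=\sum_{j\ne0}\big[h(\gamma_j(z))-h(\gamma_j(0))\big].$$

**Lemma 2.** *If $h\in X$, then $Lh\in X$ and $Lh+Sh$ is $2$-periodic on $\mathbb H$. Moreover, $Lh$ is holomorphic near $I$, and $(Lh)'=T(h')$ on $I$.*

*Proof.* We have $h(w)=h'(0)w+O(|w|^2)$ uniformly for $|w|<\beta$. With symmetric summation,
$$\sum_{j\ne0}\gamma_j(z)=\beta\Big(\frac1z-\frac\pi2\cot\frac{\pi z}2\Big). \tag{4}$$
So the symmetric sum $p=\sum_{j\in\mathbb Z}h\circ\gamma_j$ converges locally uniformly on $\mathbb H$. It is $2$-periodic, because $\gamma_j(z+2)=\gamma_{j-1}(z)$ and the terms tend to $0$.

In the strip $V=\{|\operatorname{Re}z|<1\}$ the function (4) is bounded, and $|\gamma_j(z)|<\beta/(2|j|-1)$ for $j\ne0$. Hence $p-Sh=\sum_{j\neq0}h\circ\gamma_j$ converges locally uniformly in $V$ to a bounded holomorphic function. So $p$ is bounded on $V\cap\mathbb H$, and by periodicity on all of $\mathbb H$.

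Finally, $Lh$ is $p-Sh$ minus its value at $0$. The formula for $(Lh)'$ follows by termwise differentiation. ∎

### 2.2. The main step

**Proposition 3.** *Let $h\in X$, with $h'$ bounded on $(-\beta,\beta)$. For $-1<r<1$ the series $A_r=\sum_{n\ge0}r^nL^nh$ converges in $H^\infty$, and there is a $2$-periodic $P_r\in H^\infty$ such that*
$$(1-r^2)A_r=(h-rSh)+(P_r-rSP_r). \tag{5}$$
*Moreover, $(1-r^2)A_r\to0$ weak-star as $r\to\pm1$.*

*Proof.* Write $\|\cdot\|$ and $\|\cdot\|_I$ for the essential suprema over $\mathbb R$ and over $I$. We use two observations:

* if $p$ is $2$-periodic, then $\|p\|=\|p\|_I$;
* for any $F\in H^\infty$ we have $|SF|\le\|F\|_I$ a.e. outside $I$, because $\beta\le1$.

*Bounds on $I$.* Put $h_n=L^nh$. By Lemma 2, $h_n(x)=\int_0^xT^n(h')$ for $x\in I$ and $n\ge1$. The integrand is bounded in modulus by a constant times $T^n1$. So (1) and Lemma 1 give
$$\|h_n\|_I\le C\ \text{ for all } n\ge0,\qquad h_n\to0\ \text{ pointwise on } I. \tag{6}$$

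*Convergence of the series.* The functions $p_n=h_{n+1}+Sh_n$ are $2$-periodic, and $p_{n+1}=Sp_n+h_{n+2}-h_n$. Hence
$$\|p_{n+1}\|=\|p_{n+1}\|_I\le\|p_n\|+2C,$$
so $\|p_n\|=O(n)$. Outside $I$ we have $|h_{n+1}|=|p_n-Sh_n|\le\|p_n\|+C$, so $\|h_n\|=O(n)$ as well. Thus $A_r$ and the periodic function $P_r=\sum_{n\ge0}r^{n+1}p_n$ are given by norm convergent series, and
$$P_r=A_r-h+rSA_r. \tag{7}$$
Applying $1-rS$ to (7) gives (5).

*The uniform bound.* By (6), $\|A_r\|_I\le C/(1-|r|)$. So the left side of (5) is at most $2C$ in modulus on $I$. Since $P_r$ is periodic, (5) yields
$$\|P_r\|=\|P_r\|_I\le 2C+2\|h\|+|r|\,\|P_r\|,\qquad\text{that is,}\qquad \|P_r\|\le\frac{2C+2\|h\|}{1-|r|}.$$
Outside $I$, (7) now gives $|A_r|\le\|P_r\|+\|h\|+\|A_r\|_I$. Hence $\|A_r\|=O(1/(1-|r|))$, so $(1-r^2)A_r$ is bounded in $H^\infty$ uniformly in $r$.

By (6), $(1-r^2)A_r\to0$ a.e. on $I$ as $r\to\pm1$. By (F3), it tends to $0$ weak-star. ∎

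### 2.3. Conclusion

Let $M$ be the weak-star closed span in Theorem A. Then $SM=M$, and $M$ contains every $2$-periodic element of $H^\infty$ by (F2).

Fix $\lambda>0$ and apply Proposition 3 to $h(z)=e^{i\lambda z}-1$. We have $P_r-rSP_r\in M$. Letting $r\to1$ and $r\to-1$ in (5), we get
$$h-Sh\in M\qquad\text{and}\qquad h+Sh\in M.$$
So $h\in M$. Since $1\in M$, (F1) gives $M=H^\infty$. **This proves Theorem A.** ∎

## 3. The decay theorems

### 3.1. Statement

Let $Hg(x)=\frac1\pi\,\mathrm{pv}\!\int g(t)(x-t)^{-1}dt$ be the Hilbert transform. Functions on $I$ are extended by zero before $H$ is applied. As in [HM3], $\mathfrak L(I)$ consists of the restrictions to $I$ of the distributions $f+Hg$, where $f,g\in L^1(\mathbb R)$ and $\int g=0$.

It is convenient to allow all distributions on $I$ of the form
$$u=f+Hg,\qquad f\in L^1_{\rm loc}(I),\quad g\in L^1(\mathbb R).$$
Such a distribution determines the a.e. defined function $f+Hg$, as the boundary value of its local Poisson integrals. Convergence in the weak-$L^1$ space $L^{1,\infty}$ refers to this function. We use Kolmogorov's inequality $\|Hg\|_{L^{1,\infty}}\le C\|g\|_1$.

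Let $\mathcal A$ be the space of real bounded functions $\varphi$ with compact support in $I$ and with $H\varphi$ bounded. For $\varphi\in\mathcal A$ put
$$\langle u,\varphi\rangle=\int f\varphi-\int g\,H\varphi .$$
Mollifying $\varphi$ shows that this depends only on the distribution $u$.

Let $\tau(t)\in(-1,1]$ be $-\beta/t$ reduced modulo $2$. Let $\chi$ be the indicator function of $(-\beta,\beta)$, and put $U\varphi=\chi\cdot(\varphi\circ\tau)$. A change of variables gives $\int_I(Tf)\varphi=\int_I f\,U\varphi$. The extension of $T$ to distributions in [HM3, §§9.5 and 9.7] is the one given by the same duality:
$$\langle Tu,\varphi\rangle=\langle u,U\varphi\rangle .$$
Lemma 4 below shows that this is well defined.

**Theorem B.** *Let $u\in\mathfrak L(I)$.*

*(a) If $\beta<1$, then $T^nu\to0$ in $L^{1,\infty}(I)$ and in distributions.*

*(b) If $\beta=1$ and $u$ is odd, then $T^nu\to0$ in $L^{1,\infty}(-\eta,\eta)$ for every $0<\eta<1$, and in distributions.*

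*(c) If $\beta=1$ and $Tu=\pm u$, then $u=0$, with no parity assumption.*

Parts (a) and (b) contain Theorems 1.2.2 and 1.2.4 of [HM3]. In those cases they show at once that $Tu=\lambda u$ with $|\lambda|\ge1$ forces $u=0$, which is Corollaries 1.2.3 and 1.2.5 there. Part (c) appears to be new, and confirms the expectation stated in the abstract of [HM3]. We do not claim that $T^nu\to0$ for even $u$ when $\beta=1$.

### 3.2. The commutator

Identity (8) below is a form of [HM3, Lemma 9.8.1], and we iterate it as is done there. We derive it from Lemma 2. Put
$$q_t(x)=\frac t{\beta+tx},\qquad h_\varphi(z)=\frac1\pi\int q_z(x)\varphi(x)\,dx .$$

**Lemma 4.** *If $\varphi\in\mathcal A$, then $h_\varphi\in X$, $U\varphi\in\mathcal A$ and $Lh_\varphi=h_{U\varphi}$. For $g\in L^1(\mathbb R)$,*
$$THg=HTg+Rg,\qquad Rg=\frac1\pi\int_{\mathbb R}\big(Tq_{\tau(t)}-\chi(t)q_t\big)g(t)\,dt, \tag{8}$$
*and $|Rg|\le\frac4\pi\|g\|_1\,\kappa$ on $I$.*

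*Proof.* Write $h=h_\varphi$. The function $Sh(z)=\frac1\pi\int\varphi(x)(x-z)^{-1}dx$ lies in $H^2(\mathbb H)$ and has the bounded boundary values
$$Sh_\varphi=-H\varphi+i\varphi. \tag{9}$$
Also, $h$ is holomorphic near $\{|z|\le\beta\}$, real on $(-\beta,\beta)$, and zero at $0$. So $h\in X$, and $Lh$ is real on $I$.

The periodic function $Lh+Sh$ takes the same value at $-\beta/t$ and at $\tau(t)$, and these points coincide when $|t|>\beta$. Therefore, a.e. on $\mathbb R$,
$$SLh=(Lh)\circ\tau+\chi\cdot\big((Sh)\circ\tau-h\big). \tag{10}$$
The function $SLh$ is bounded and is $O(1/|z|)$ at infinity, so it lies in $H^2(\mathbb H)$. By (9) and (10), its imaginary part on $\mathbb R$ is $U\varphi$. Hence $SLh=Sh_{U\varphi}$, and the real part $-HU\varphi$ is bounded. Since $U\varphi$ has compact support in $I$, this proves the first assertions.

Taking real parts in (10) gives
$$-HU\varphi=-UH\varphi+(Lh)\circ\tau-\chi h. \tag{11}$$
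For $t\in I$, direct substitution gives
$$Tq_t(x)=\sum_{j\ne0}\Big(\frac1{x+2j-t}-\frac1{x+2j}\Big),\qquad Lh(t)=\frac1\pi\int (Tq_t)\,\varphi. \tag{12}$$
If $|t|<\beta$, then $|q_t(x)|\le1/(1-|x|)\le2\kappa(x)$ on $I$. By (12), $Tq_t$ does not depend on $\beta$, so (3) gives $|Tq_t|\le2\kappa$ for all $t\in I$. This proves the bound on $Rg$. Integrating (11) against $g$ and using (12) proves (8). ∎

Iterating (8), we obtain
$$T^nHg=HT^ng+\sum_{k=0}^{n-1}T^kRT^{n-1-k}g. \tag{13}$$
By (1), $T$ is a contraction on $L^1(I)$. Lemma 1 and approximation by bounded functions therefore give
$$T^nf\to0\ \text{ in }L^1_{\rm loc}(I)\qquad\text{for every } f\in L^1(I). \tag{14}$$

### 3.3. Proofs of (a) and (c)

Write $u=f+Hg$ with $f,g\in L^1(\mathbb R)$.

**(a)** By (1) and (14), $\|T^{n+1}f\|_1\le\int_{-\beta}^\beta|T^nf|\to0$. Likewise $\|T^ng\|_1\to0$, so $HT^ng\to0$ in $L^{1,\infty}$ and in distributions.

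By (2) and (3), $T\kappa\le\beta\kappa$. Hence the sum in (13) is bounded in modulus by
$$\frac4\pi\,\kappa\sum_{k=0}^{n-1}\beta^k\|T^{n-1-k}g\|_1=o(1)\,\kappa .$$
Since $\kappa$ is locally bounded and belongs to $L^{1,\infty}(I)$, (a) follows. ∎

**(c)** Let $\varphi\in C_c^\infty(I)$ be real, and apply Proposition 3 to $h=h_\varphi$. By Lemma 4 and (9), $SL^nh=-HU^n\varphi+iU^n\varphi$. Hence
$$\sum_{n\ge0}r^n\langle T^nu,\varphi\rangle=\int f\,\operatorname{Im}SA_r+\int g\,\operatorname{Re}SA_r .$$
Suppose $Tu=\pm u$. Multiply by $1-r^2$ and let $r\to\pm1$, with the same sign. The left side tends to $2\langle u,\varphi\rangle$. The right side tends to $0$ by Proposition 3. So $u=0$. ∎

### 3.4. Proof of (b)

Now let $\beta=1$. Put
$$s_t(x)=-\frac{q_t(x)+q_{-t}(x)}2=\frac{t^2x}{1-t^2x^2},\qquad \ell(x)=\log\frac{1+x}{1-x}=\sum_{m\text{ odd}}\frac2m\,x^m .$$
The next lemma replaces Sections 12–13 of [HM3]. Those sections determine the sign of $T^k(1-T)s_t$, whereas a summable majorant is all that is needed.

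**Lemma 5.** *For $t,x\in I$ and $k\ge0$ we have $|T^k(1-T)s_t(x)|\le (T^k\ell)(|x|)$. Moreover,*
$$\sum_{k\ge0}(T^k\ell)(a)\le\frac{C}{(1-a)^2}\qquad(0\le a<1).$$

*Proof.* We may assume $0\le t<1$. The function $s_t$ is the odd part of $-q_{-t}$. So by (12), for odd $m$ the coefficient of $x^m$ in the odd function $(1-T)s_t$ is
$$\Big[\sum_{j\ne0}(2j)^{-m-1}-\sum_{j\ne0,1}(2j-t)^{-m-1}\Big]-\Big[(2-t)^{-m-1}-t^{m+1}\Big].$$
The first bracket is nonnegative, because $2j-t\ge2(j-1)$ for $j\ge2$ and $|2j-t|\ge2|j|$ for $j\le-1$. It is at most $\sum_{j\ne0}(2j)^{-m-1}\le2^{1-m}\le2/m$.

With $\delta=1-t$, the second bracket satisfies
$$0\le\frac{1-(1-\delta^2)^{m+1}}{(1+\delta)^{m+1}}\le\frac{(m+1)\delta^2}{\binom{m+1}2\delta^2}=\frac2m .$$
So the Taylor coefficients of $(1-T)s_t$ are bounded in modulus by those of $\ell$. The matrix in (2) is nonnegative, and the first claim follows.

For the second claim, let $\psi=T^k\ell$. It is odd and integrable, and it is increasing because its Taylor coefficients are nonnegative. We have
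$$\int_a^1T\psi=\sum_{j\ne0}\int_{\gamma_j((a,1))}\psi .$$
The interval for $j=1$ is $(\frac1{2-a},1)$. The intervals for $j\ge2$ are disjoint subsets of $(0,\frac13)$. On the intervals for $j<0$ we have $\psi\le0$. Hence
$$D_a(\psi):=\int_a^1(\psi-T\psi)\ \ge\ \int_a^{1/(2-a)}\psi-\int_0^{1/3}\psi .$$
In particular, $D_0(\psi)\ge\int_{1/3}^{1/2}\psi\ge\frac12\int_0^{1/3}\psi$. Therefore
$$D_a(\psi)+2D_0(\psi)\ \ge\ \int_a^{1/(2-a)}\psi\ \ge\ \tfrac12(1-a)^2\,\psi(a).$$
Summed over $k$, the left side telescopes and is at most $3\int_0^1\ell$. ∎

*Proof of (b).* For $b\in L^1(I)$ put $Qb=\frac1\pi\int_Iq_t\,b(t)\,dt$.

Since $u$ is odd, we can write $u=F+HG$ with $F,G\in L^1(\mathbb R)$ and $G$ even. The part of $G$ outside $I$ contributes $Qb$, where $b(t)=t^{-2}G(-1/t)$. Also $H1_I$ is integrable on $I$, so we can subtract from $G|_I$ its mean and absorb the difference into $F$. Thus
$$u=f+Qb+Hg,\qquad f,b,g\in L^1(I),\qquad g\text{ even},\qquad \int_I g=0 .$$

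By (14), $T^nf\to0$ in $L^1_{\rm loc}(I)$. We have both $|T^nq_t|\le2\kappa$ and $|T^nq_t|\le T^n1/(1-|t|)$. So by Lemma 1 and dominated convergence,
$$T^nQb\to0\ \text{ in }L^1_{\rm loc}(I)\qquad\text{for every }b\in L^1(I). \tag{15}$$

It remains to treat $Hg$. Put $g_n=T^ng$. These functions are even, have integral zero, are bounded in $L^1(I)$, and tend to $0$ in $L^1_{\rm loc}(I)$. Consequently
$$\int_I\phi\,g_n\to0\quad\text{for every bounded measurable }\phi\text{ with limits at }\pm1. \tag{16}$$
Indeed, each $g_n$ annihilates affine functions, so we may assume that both limits are zero, and then (16) is clear.

On $L^1(I)$ we have $R=TQT-Q$. Rearranging (13) gives
$$T^nHg=Hg_n+TQg_n-T^{n-1}Qg+\sum_{k=1}^{n-1}(T^{k+1}-T^{k-1})Qg_{n-k}. \tag{17}$$
We treat the four terms in order.

*First term.* By (16), $Hg_n\to0$ in distributions. Fix $\eta<\eta'<1$ and split $g_n$ at $|t|=\eta'$. The inner part tends to $0$ in $L^1$, so its Hilbert transform tends to $0$ in $L^{1,\infty}$. The Hilbert transform of the outer part is uniformly bounded on $(-\eta,\eta)$, and tends to $0$ pointwise there by (16). So $Hg_n\to0$ in $L^{1,\infty}(-\eta,\eta)$.

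*Second term.* By (16), $Qg_n\to0$ pointwise on $I$. Also $|Qg_n|\le C\kappa$. By (3) and dominated convergence,
$$T^kQg_n\to0\ \text{ pointwise as } n\to\infty,\qquad |T^kQg_n|\le C\kappa, \tag{18}$$
for each fixed $k\ge0$. In particular, $TQg_n\to0$ in $L^1_{\rm loc}(I)$.

*Third term.* It tends to $0$ in $L^1_{\rm loc}(I)$ by (15).

*Fourth term.* Since $g_{n-k}$ is even, $Qg_{n-k}=-\frac1\pi\int_Is_t\,g_{n-k}(t)\,dt$. By Lemma 5, the $k$-th summand in (17) is bounded in modulus by
$$\frac1\pi\|g\|_1\,(T^{k-1}\ell+T^k\ell)(|x|).$$
These bounds do not depend on $n$, and their sum over $k$ is locally bounded on $I$. By (18), each summand tends to $0$ pointwise as $n\to\infty$. By dominated convergence, the sum tends to $0$ in $L^1_{\rm loc}(I)$.

Convergence in $L^1_{\rm loc}(I)$ implies convergence in $L^{1,\infty}(-\eta,\eta)$ and in distributions. This proves (b). ∎
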